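\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Pin}{Pin}

\title[Families that are nontrivial on the boundary]{Fr{\o}yshov inequalities for families of 4-manifolds that are nontrivial on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

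\begin{document}

\begin{abstract}
Konno and Taniguchi proved a Fr{\o}yshov inequality for smooth families of 4-manifolds whose boundaries form a trivial family of rational homology spheres. We remove the hypothesis on the boundary family. The inequality then acquires a correction term, namely $b^+$ times the $U$-torsion order of the Floer homology of the boundary. We show that this term is optimal for all values of both factors. Over tori and products of real projective spaces, the correction can be replaced by the dimension of the reduced Floer homology, independently of $b^+$. We also extend the inequalities for the Manolescu invariants $\alpha,\beta,\gamma$. As an application, we obstruct commuting diffeomorphisms whose behavior on the boundary is unrestricted.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to constrain smooth families of 4-manifolds with boundary without assuming anything about the family of 3-manifolds formed by the boundaries.

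We first describe the earlier results. Fr{\o}yshov \cite{Fr} extended Donaldson's diagonalization theorem to 4-manifolds with boundary, and Baraglia \cite{Ba} extended it to families of closed 4-manifolds. Konno and Taniguchi \cite[Theorem 1.1]{KT} combined the two. For a smooth family $E$ of spin$^c$ 4-manifolds $(X,\fs)$ with $b_1(X)=0$, bounded by a rational homology sphere $(Y,\ft)$, they proved that $w_{b^+}(H^+(E))\ne0$ implies
\begin{equation}\label{eq:KT}
\Delta(X,\fs):=\frac{c_1(\fs)^2-\sigma(X)}8\le\delta(Y,\ft),
\end{equation}
\emph{provided that the boundary family $\partial E$ is trivial}. See also the survey \cite[\S5.3]{Ko}.

Nontrivial boundary families have been treated when they come from a finite group acting on $Y$. Baraglia and Hekmati \cite{BH} did so for group actions on $X$, and Kang, Park and Taniguchi \cite{KPT} for homotopy coherent cyclic actions on $X$. The bounds in those papers are equivariant invariants of the action on $Y$. The bounds below hold for arbitrary boundary families and involve only the ordinary Floer homology of $Y$.

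Throughout, $X$ is a compact connected oriented smooth 4-manifold whose boundary $Y$ is a rational homology 3-sphere. We put no restriction on $b_1(X)$, and we write $b^+=b^+(X)$. We fix a spin$^c$ structure $\fs$ on $X$ and put $\ft=\fs|_Y$. A \emph{family} $(X,\fs)\to E\to B$ is a smooth fiber bundle over a CW complex with a spin$^c$ structure on its vertical tangent bundle that restricts to $\fs$ on each fiber. It determines a bundle $H^+(E)\to B$ of maximal positive definite subspaces of $H^2(X;\R)$.

Fix a field $\F$. The Euler class $e(H^+(E))$ lies in $H^{b^+}(B;\F_w)$, where $\F_w$ is $\F$ twisted by the orientations of $H^+(E)$. For $\F=\F_2$ it is $w_{b^+}(H^+(E))$. Let $T(Y,\ft)$ be the $U$-torsion submodule of $\tilde H^*_{S^1}(SWF(Y,\ft);\F)$, that is, the reduced Floer cohomology. Set
\[
\ord(Y,\ft)=\min\{m\ge0\mid U^mT(Y,\ft)=0\},\qquad \rho(Y,\ft)=\dim_\F T(Y,\ft).
\]
The Fr{\o}yshov invariant $\delta$ is also taken over $\F$, with $\delta(\Sigma(2,3,5))=1$.

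\begin{theo}\label{main}
Let $(X,\fs)\to E\to B$ be any family with $e(H^+(E))\neq0$. Then
\begin{equation}\label{eq:main}
\frac{c_1(\fs)^2-\sigma(X)}8\le\delta(Y,\ft)+b^+\cdot\ord(Y,\ft).
\end{equation}
More precisely, suppose that $\partial E$ is trivial as a spin$^c$ family over the $k$-skeleton of $B$, where $0\le k\le b^+$. Then the factor $b^+$ can be replaced by $b^+-k$.
\end{theo}

For $k=0$ there is no hypothesis on $\partial E$. The case $k=b^+$, $\F=\F_2$, $b_1(X)=0$ contains \eqref{eq:KT}. (A bundle over a compact space is pulled back from a CW model of the classifying space, so nothing is lost by working over CW complexes.)

The non-smoothable families in \cite{KT} are parametrized by tori. For these bases there is also a bound that depends only on $Y$.

\begin{theo}\label{tori}
Let $\F=\F_2$, and let $B$ be a finite product of circles and real projective spaces. For any family $(X,\fs)\to E\to B$ with $w_{b^+}(H^+(E))\ne0$, we have
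\begin{equation}\label{eq:tori}
\frac{c_1(\fs)^2-\sigma(X)}8\le\delta(Y,\ft)+\rho(Y,\ft).
\end{equation}
\end{theo}

One might hope that \eqref{eq:KT} holds for all families without any correction. It fails by an arbitrarily large amount, and both correction terms are attained.

\begin{theo}\label{sharp}
Let $\F=\F_2$.
\begin{enumerate}
\item For all integers $n,m\ge1$ there is a family over $T^n$ with $b^+=n$, $\ord(Y,\ft)=m$ and $w_{n}(H^+(E))\ne0$ for which \eqref{eq:main} is an equality. For $n=1$, \eqref{eq:tori} is an equality as well.
\item For all coprime odd $p,q\geq3$, the Milnor fiber of $\Sigma(2,p,q)$ is the fiber of a family over $\RP^{b^+}$ with $w_{b^+}(H^+(E))\ne0$ for which \eqref{eq:tori} is an equality.
\end{enumerate}
\end{theo}

In particular, over $\F_2$, \eqref{eq:main} is the best possible bound on $\Delta-\delta$ in terms of $b^+$ and $\ord$.

There is a version for spin families, which extends \cite[Theorem 1.2]{KT}. Let $\mu_0,\mu_1,\mu_2$ denote the Manolescu invariants $\gamma,\beta,\alpha$ of $(Y,\ft)$, in this order. Let $\nu$ be the least integer $\ge(\alpha-\gamma)/2$ such that $v^\nu$ kills the $v$-torsion of $\tilde H^*_{\Pin(2)}(SWF(Y,\ft);\F_2)$.

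\begin{theo}\label{spin}
Let $(X,\fs)\to E\to B$ be a family of spin 4-manifolds. Suppose that $w_{b^+-j}(H^+(E))\ne0$ for some $j\in\{0,1,2\}$ with $j\le b^+$. Then
\[
-\sigma(X)/8\le\mu_j+2(b^+-j)\nu .
\]
If $\partial E$ is trivial as a spin family over the $k$-skeleton, where $0\le k\le b^+-j$, then $b^+-j$ can be replaced by $b^+-j-k$.
\end{theo}

We now turn to diffeomorphism groups. The application in \cite{KT}, that diffeomorphism and homeomorphism groups are not weakly equivalent, has since been obtained for all compact orientable 4-manifolds by Lin and Xie \cite{LX}, by a different method. Our theorems give an obstruction of another kind, which sees only the action on cohomology.

Let $X$ be simply connected and indefinite with $\sigma(X)<0$, and let $Y$ be an integral homology sphere. Write the intersection form as
\[
Q_X\cong b^+H\oplus m(-E_8)\oplus a\langle-1\rangle,
\]
with $a=0$ if $Q_X$ is even and $1\le a\le8$ if it is odd. Let $\varphi_i$ be the isometry that is $-1$ on the $i$-th hyperbolic summand $H$ and $+1$ on the other summands.

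\begin{cor}\label{app}
Let $\F=\F_2$, and suppose that
\[
m>\delta(Y)+\min\{b^+\ord(Y),\ \rho(Y)\}.
\]
Then no smooth oriented $X$-bundle over $T^{b^+}$ has monodromy $(\varphi_1,\dots,\varphi_{b^+})$ on $H^2(X;\Z)$. In particular, the $\varphi_i$ are not induced by commuting elements of $\Diff^+(X)$, and $\Diff^+(X)\to\Aut(Q_X)$ has no section.
\end{cor}

The hypothesis holds whenever $-\sigma(X)>8(\delta(Y)+\rho(Y)+1)$, whatever $b^+$ is. By contrast, the construction of \cite[\S4.2]{KT} realizes such isometries by commuting homeomorphisms.

\begin{rem}
We have not been able to decide whether \eqref{eq:tori} holds over every base. We also make no claim of optimality for Theorem \ref{spin}, or for Theorem \ref{main} when $0<k<b^+$ or $\F\neq\F_2$.
\end{rem}

The proofs end with the comparison of Euler classes used in \cite{Ba,KT}. That comparison needs a Floer cohomology class defined over all of $B$. In \cite{KT} the class is pulled back from one fiber, and this is where triviality is used. We construct the class instead, in two ways. The first proceeds one skeleton at a time, and each obstruction turns out to be $U$-torsion. The second uses the Cayley--Hamilton theorem. The closest precedent for both is the spectral sequence of \cite{BH} for finite group actions, which is used there to handle $L$-spaces and to bound an equivariant invariant of Brieskorn spheres by $\delta+\rho$. Cayley--Hamilton identities were applied to the cohomology of fiber bundles, for a different purpose, in \cite{RW}.

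Section \ref{prelim} sets up finite-dimensional approximation when the boundary varies. Section \ref{proofs} proves Theorems \ref{main}, \ref{tori} and \ref{spin}. Section \ref{appl} proves Corollary \ref{app} and Theorem \ref{sharp}.

\section{Preliminaries}\label{prelim}

In Sections \ref{prelim} and \ref{proofs}, $B$ is a finite connected CW complex with skeleta $B^i$. We put $G=S^1$, or $G=\Pin(2)$ and $\F=\F_2$ for spin families. Every $G$-vector bundle below is the sum of an $S^1$-fixed real part and a complex part, indicated by subscripts $\R$ and $\C$. In the spin case the complex part is quaternionic. All choices respect these structures.

\subsection{The Fr{\o}yshov and Manolescu invariants}\label{inv}

We recall the definitions from \cite{M1,M2}; see also \cite[\S2.2]{KT}. For a metric $g$ on $Y$, let $I$ be Manolescu's Conley index of the approximate Seiberg--Witten flow on a large sum of eigenspaces. Let $\ell$ be the complex dimension of the sum of those Dirac eigenspaces in it whose eigenvalues are nonpositive. Let $n(Y,\ft,g)$ be Manolescu's correction term. The fixed set $I^{S^1}$ is a homotopy sphere, and we write $\tau$ for its Thom class.

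By the localization theorem, restriction to the fixed set
\[
\tilde H^*_{S^1}(I)\to\F[U]\,\tau
\]
has finite-dimensional kernel $T(Y,\ft)$. Its image is $U^{d_*}\F[U]\,\tau$, where
\begin{equation}\label{eq:delta}
d_*=\delta(Y,\ft)+n(Y,\ft,g)+\ell.
\end{equation}
In the spin case $H^*(BG)=\F_2[q,v]/(q^3)$, with $\deg q=1$ and $\deg v=4$. The kernel of the restriction is the $v$-torsion. The image is spanned by the classes $q^{2-j}v^d\tau$ with $j\in\{0,1,2\}$ and $d\ge d_j$, where
\begin{equation}\label{eq:abc}
2d_j=\mu_j+n(Y,\ft,g)+\ell .
\end{equation}
We have $d_0\le d_1\le d_2\le d_0+\nu$.

\subsection{The Seiberg--Witten map of a family}

Choose fiberwise metrics and reference connections on $E$ that are cylindrical near $\partial E$, with the connections flat on the determinant line there. In the spin case take the spin connections. If $\partial E$ is trivialized over $B^k$, take the boundary data to be constant over $B^k$. We use three Hilbert bundles over $B$.
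\begin{itemize}
\item $\cV_b$ is the $L^2_{9/2}$ Coulomb slice of $\partial E_b$.
\item $\cU_b$ consists of the $L^2_5$ pairs $(a,\phi)$ on $E_b$ in Khandhawit's double Coulomb slice \cite{Kh} for which $a$ is orthogonal to the closed forms in that slice. These closed forms make up a copy of $H^1(X;\R)$.
\item $\cW_b=L^2_4(i\Lambda^+\oplus S^-)$.
\end{itemize}

The Seiberg--Witten flow on $\cV_b$ is $\dot y=-(l+c)y$, where $l=(*d,D)$ and $D$ is the Dirac operator. The map $c\colon\cV\to\cV$ is continuous, is bounded on bounded sets, and vanishes on $\cV_\R$. Since $b_1(Y)=0$, the operator $l$ is invertible on $\cV_\R$.

We give $\cV_b$ the norm $\|(1+l^2)^{9/4}y\|_{L^2}$. We write $\cV_b^J$ for the spectral subspace of a set $J\subset\R$, and $p^J$ for the projection onto it. These need not vary continuously with $b$. However, $g(l)$ is norm-continuous in $b$ for each continuous function $g$ on $[-\infty,\infty]$.

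Let $r\colon\cU\to\cV$ be restriction to the boundary; it is surjective. Let $SW=L+Q\colon\cU\to\cW$ be the Seiberg--Witten map, where $L=(d^+,D^+)$ and $Q$ is quadratic and compact. Here we have deleted the constant term, the self-dual curvature of the reference connection. This amounts to perturbing the equations by a 2-form supported in the interior.

We use two standard analytic facts.

\smallskip
\noindent\textbf{(A)} (\cite[\S3]{Kh}, \cite[\S2.3]{KT}.) The operator
\[
(L,p^{\le0}r)\colon\cU_b\to\cW_b\oplus\cV_b^{\le0}
\]
is Fredholm. Its complex part has index $\Delta(X,\fs)+n(Y,\ft,g_b)$. Its real part is injective. The cokernel of the real part is canonically the space of $L^2$ harmonic self-dual forms on $E_b$ with a cylindrical end attached. These cokernels form the bundle $H^+(E)$.

\smallskip
\noindent\textbf{(B)} (\cite[Proposition 1]{M1}, \cite[\S4.1]{Kh}.) There is a constant $R_0$ with the following properties. Every bounded trajectory $y\colon\R\to\cV_b$ satisfies $\sup\|y(t)\|\le R_0$. If $x\in\cU_b$ satisfies $SW(x)=0$ and $y\colon[0,\infty)\to\cV_b$ is a bounded trajectory with $y(0)=rx$, then $\|x\|\le R_0$ and $\sup\|y(t)\|\le R_0$.

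\smallskip
Both are statements about a single fiber. The constant in (B) comes from the Weitzenb\"ock formula, the energy identity and elliptic estimates. It is therefore uniform over our compact family of metrics and perturbations. When $b_1(X)>0$, the cited bound holds after a gauge transformation. That transformation is itself bounded, because the harmonic part of $x\in\cU_b$ is zero.

\subsection{Finite-dimensional approximation}

Since the boundary metric varies, the eigenspaces of $l$ do not form bundles. We replace them by spectral sections in the sense of Melrose and Piazza \cite{MP}, which Sasahira and Stoffregen \cite{SS} brought into Floer homotopy theory. They exist because $\partial E$ bounds. We include a proof that also covers the spin case.

\begin{lem}\label{sections}
For every $\Lambda>0$ there are $\Lambda'>\Lambda$ and an orthogonal decomposition $\cV=P^-\oplus V\oplus P^+$ into $G$-subbundles such that, in each fiber,
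\[
\cV^{<-\Lambda'}\subset P^-\subset\cV^{<-\Lambda},\qquad
\cV^{>\Lambda'}\subset P^+\subset\cV^{>\Lambda}.
\]
\end{lem}

\begin{proof}
Suppose that $S\colon\mathcal K\to\cV$ is a map of Hilbert bundles such that each $p^{\le0}S\colon\mathcal K_b\to\cV_b^{\le0}$ is Fredholm. Choose a continuous function $g$ equal to $1$ on $(-\infty,-\Lambda-1]$ and to $0$ on $[-\Lambda,\infty)$. Then $g(l)S$ is continuous in $b$, and is Fredholm as a map to $\cV_b^{<-\Lambda}$. As $B$ is compact, it is injective on a subbundle of finite codimension. The image of this subbundle is a subbundle $\mathcal I\subset\cV$, with $\mathcal I_b$ of finite codimension in $\cV_b^{<-\Lambda}$. Thus $\mathcal I_b^\perp$ is the sum of $\cV_b^{\ge-\Lambda}$ and a finite-dimensional space.

Put $g'(t)=\max(0,\min(t+\Lambda',1))$. The norm of $1-g'(l)$ on $\mathcal I_b^\perp$ is continuous in $b$ and decreases to $0$ as $\Lambda'\to\infty$. By Dini's theorem it does so uniformly. So for large $\Lambda'$, the image $\Pi=g'(l)\mathcal I^\perp$ is a subbundle with
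\[
\cV^{\ge-\Lambda}\subset\Pi\subset\cV^{\ge-\Lambda'}.
\]
Set $P^-=\Pi^\perp$.

By (A), this construction applies to $S=r$ on $\mathcal K=L^{-1}(F)$, where $F\subset\cW$ is a subbundle of finite rank with $F+\operatorname{im}L=\cW$. To obtain $P^+$, apply it again with $-l$ in place of $l$ and with $S$ the inclusion of $\Pi$.
\end{proof}

The bundle $V$ has finite rank. Each fiber splits orthogonally as
\begin{equation}\label{eq:split}
V_b=V_b'\oplus\cV_b^{[-\Lambda,\Lambda]}\oplus V_b'',\qquad
V_b'\subset\cV_b^{<-\Lambda},\quad V_b''\subset\cV_b^{>\Lambda}.
\end{equation}
The real part splits into subbundles, $V_\R=V_\R^{<0}\oplus V_\R^{>0}$.

The operator $l$ need not preserve $V$, so we truncate it. Put $\theta(t)=\max(-\Lambda,\min(t,\Lambda))$. Choose a continuous function $\chi\colon\R\to[0,1]$ that equals $1$ on $[-\Lambda/2,\Lambda/2]$ and vanishes outside $[-\Lambda,\Lambda]$. Consider the equation
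\begin{equation}\label{eq:flow}
\dot y=-\theta(l)y-\chi(l)\,c(\chi(l)y).
\end{equation}
It is continuous in $b$ and preserves $V$. In terms of \eqref{eq:split}, it is the product of three flows: $\dot y=\Lambda y$ on $V_b'$, the flow $\dot y=-\Lambda y$ on $V_b''$, and
\begin{equation}\label{eq:mid}
\dot y=-ly-\chi(l)\,c(\chi(l)y)\quad\text{on }\cV_b^{[-\Lambda,\Lambda]}.
\end{equation}
So compactness has to be proved only for \eqref{eq:mid}. The argument follows \cite{M1,Kh}.

\begin{lem}\label{conv}
Let $b_n\in B$ and $\Lambda_n\to\infty$. Let $\chi_n$ be cutoffs as above, not necessarily continuous. Let $y_n$ be uniformly bounded solutions of the corresponding equations \eqref{eq:mid}.
\begin{enumerate}
\item If the $y_n$ are defined on $\R$, then $\limsup_n\sup_t\|y_n(t)\|\le R_0$.
\item Suppose that the $y_n$ are defined on $[0,\infty)$. Suppose also that $y_n(0)=p^{\le\Lambda_n}rx_n$ for a bounded sequence $x_n\in\cU_{b_n}$ with $SW(x_n)\to0$. Then the same bound holds, and $\limsup_n\|x_n\|\le R_0$.
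\end{enumerate}
\end{lem}

\begin{proof}
It suffices to prove the bounds along a subsequence of any given subsequence, so assume that $b_n\to b$. The nonlinear terms in \eqref{eq:mid} are uniformly bounded in $L^2_{9/2}$. For $\lambda\ge1$ we have $\lambda^{1/2}e^{-t\lambda}\le Ct^{-1/2}e^{-t/2}$, and the right-hand side is integrable on $(0,\infty)$. Apply Duhamel's formula forwards on $\cV^{\ge1}$, and backwards from $+\infty$ on $\cV^{\le-1}$. In case (1) it shows that $y_n(t)$ is uniformly bounded in $L^2_5$. In case (2) it shows that
\begin{equation}\label{eq:duh}
y_n(t)-e^{-tl}p^{\ge1}y_n(0)\quad\text{is bounded in $L^2_5$, uniformly in $n$ and $t\ge0$.}
\end{equation}

In case (2), it follows that $p^{\le0}rx_n=p^{\le0}y_n(0)$ is precompact in $\cV$. The sequence $Lx_n=SW(x_n)-Q(x_n)$ is precompact in $\cW$. By (A), a subsequence of $x_n$ converges in $\cU$ to some $x$ with $SW(x)=0$. Hence $y_n(0)\to rx$. The operators $e^{-tl}p^{\ge1}$ are contractions that commute with the spectral projections. So \eqref{eq:duh} shows that the set of all $y_n(t)$ is precompact in $\cV$. This is also true in case (1).

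The derivatives $\dot y_n$ are bounded in $L^2_{7/2}$, and $\chi_n(l)\to1$ uniformly on precompact sets. By Arzel\`a--Ascoli, for any times $t_n$ a subsequence of $y_n(t_n+\cdot)$ converges locally uniformly in $\cV$. The limit is either a bounded trajectory on $\R$ or a translate of a bounded half-trajectory starting at $rx$. Now apply (B).
\end{proof}

\subsection{The families relative Bauer--Furuta map}

Put $\cU'=\ker(p_{P^-}r)$. By (A), $L\colon\cU'\to\cW$ is a Fredholm family. Trivialize $\cW$, and take a constant subbundle $W_1\subset\cW$ of finite rank that is transverse to $L|_{\cU'}$. Let $W_0=\cU'\cap L^{-1}(W_1)$. Since $\cV_b^{\le0}=P_b^-\oplus(V_b\cap\cV_b^{\le0})$, fact (A) gives
\begin{equation}\label{eq:rank}
\rk_\C W_{0,\C}-\rk_\C W_{1,\C}=\Delta(X,\fs)+n(Y,\ft,g_b)+\dim_\C (V_{b,\C}\cap\cV_b^{\le0}).
\end{equation}
Define
\[
f=(f_1,f_2)=(L+p_{W_1}Q,\ p_Vr)\colon W_0\to W_1\oplus V.
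\]
Let $\mathbb D\subset W_0$ be the closed disk bundle of radius $R_0+1$. Put $R=(R_0+1)(1+\sup_b\|r_b\|)$. Let $A\subset V$ be the closed disk bundle of radius $2R$. Cut off \eqref{eq:flow} away from $A$, so that it generates a fiber-preserving flow on $V$.

\begin{lem}\label{isol}
One can choose $\Lambda$, $V$, $W_1$ and $\epsilon>0$ so that the following hold.
\begin{enumerate}
\item $A$ is an isolating neighborhood. This remains true in each fiber while $\chi$ is deformed linearly to the characteristic function of $[-\Lambda,\Lambda]$.
\item If $x\in\mathbb D$, $\|f_1(x)\|\le\epsilon$, and the forward orbit of $f_2(x)$ stays in $A$, then $x\notin\partial\mathbb D$ and the orbit avoids $\partial A$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\Lambda_n\to\infty$ and $\epsilon_n\to0$. Choose $V_n$ by Lemma \ref{sections}, and then choose $W_{1,n}$ with $p_{W_{1,n}}\to1$ strongly. We claim that all large $n$ work.

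A bounded complete orbit has no $V'$- or $V''$-component, so (1) follows from Lemma \ref{conv}(1).

In (2), the $V'$-component of $f_2(x)$ must vanish. As $x\in\cU'$, this gives $p^{<-\Lambda}rx=0$. So the middle component of the orbit starts at $p^{\le\Lambda}rx$. Along any sequence of such points $x_n$ we have $SW(x_n)\to0$, because $Q$ is compact. By Lemma \ref{conv}(2), for large $n$ both $x_n$ and the middle component have norm less than $R_0+1$. The $V''$-component has norm at most $R$. So the orbit has norm less than $2R$.
\end{proof}

We recall \cite[Theorem 4]{M1}, whose proof is point-set topological and applies to the total space of $V$. Let $A$ be an invariant compact isolating neighborhood, and let $A^+$ be the set of points whose forward orbit stays in $A$. Let $K_0,K_1\subset A$ be compact and invariant. Suppose that $K_0\cap A^+=\emptyset$, and that the forward orbits of $K_1\cap A^+$ avoid $\partial A$. Then there is an invariant index pair $(N_1,N_0)$ in $A$ with $K_i\subset N_i$.

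By Lemma \ref{isol}, this applies to
\[
K_1=f_2\bigl(\mathbb D\cap\{\|f_1\|\le\epsilon\}\bigr),\qquad
K_0=f_2\bigl(\partial\mathbb D\cap\{\|f_1\|\le\epsilon\}\bigr).
\]
Put $Z=N_1\setminus N_0$ and
\[
\Omega=\{x\in\mathbb D\mid\|f_1(x)\|<\epsilon,\ f_2(x)\notin N_0\}.
\]
The set $\Omega$ misses $\partial\mathbb D$, so it is open in $W_0$. We obtain a proper $G$-map over $B$,
\begin{equation}\label{eq:BF}
f\colon\Omega\to\{w\in W_1\mid\|w\|<\epsilon\}\times_BZ .
\end{equation}
This is the form of the families relative Bauer--Furuta map that we shall use.

\section{Proof of the main theorems}\label{proofs}

\subsection{Properties of the fiberwise Conley index}

Let $Z_0=Z^{S^1}$. For a locally closed subset $B'\subset B$, define
\[
h^*(B')=H^*_{G,c}(Z|_{B'}),\qquad h_0^*(B')=H^*_{G,c}(Z_0|_{B'}).
\]
These are Borel cohomology groups with compact supports. In each degree they are the compactly supported sheaf cohomology of the Borel construction formed with a sphere of large dimension. The coefficients are $\F$, twisted by the orientations of $V_\R^{<0}$. Because $Z$ maps to $B$, such twisting causes no difficulty; compare the remark on local coefficients in \cite[\S3.2]{KT}. Let $\iota\colon h^*\to h_0^*$ be the restriction map.

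We use two basic facts of Conley theory \cite[\S\S4, 6]{Sa}, \cite{Fl}. First, any two index pairs for an isolated invariant set are related by equivalences defined by the flow. In our setting these are equivariant and preserve fibers. Second, the index of a continuous family of flows is locally constant in the parameter. Thus the groups $h^*(\{b\})$ and $h_0^*(\{b\})$ are the stalks of local systems $\cH^*$ and $\cH_0^*$. In particular,
\begin{equation}\label{eq:cells}
h^{a}(B^i\setminus B^{i-1})=C^i(B;\cH^{a-i}),
\end{equation}
where the right-hand side denotes cellular cochains. The same holds for $h_0$, compatibly with $\iota$ and the $H^*(BG)$-action.

\begin{lem}\label{tau}
There is a class $\tau\in h_0^*(B)$ such that $h^*_0(B')=(H_c^*(B')\otimes H^*(BG))\,\tau$ for every $B'$ as above. It is supported on a compact subset of $V_\R^{>0}$. Near the zero section it is the pullback of the Thom class of $V_\R^{<0}$.
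\end{lem}

\begin{proof}
The flow on $V_\R$ is linear and hyperbolic, with stable bundle $V_\R^{>0}$ and unstable bundle $V_\R^{<0}$. Let $\Sigma^+\subset V_\R^{>0}$ be the set of points whose forward orbit stays in $Z_0$. Define $\Sigma^-\subset V_\R^{<0}$ in the same way, using backward orbits.

A forward orbit that stays in $N_1^{S^1}$ converges to the zero section. It therefore never meets $N_0$, which is positively invariant in $N_1$. Hence $\Sigma^+$ is compact. Orbits leave $N_1$ only through the closed set $N_0$, and $Z_0$ is a neighborhood of the zero section. Hence $\Sigma^+$ is open in $Z_0\cap V_\R^{>0}$. For the same reasons, $\Sigma_b^-$ is closed in $Z_{0,b}$ and is a connected open neighborhood of $0$ in $V_{b,\R}^{<0}$.

The pullback to $Z_0$ of the Thom class of $V_\R^{<0}$ is a class with supports in $Z_0\cap V_\R^{>0}$. Let $\tau$ be its summand supported on $\Sigma^+$. It restricts to a generator of the top compactly supported cohomology of $\Sigma^-_b$. So it generates the nonequivariant group $H_c^*(Z_{0,b})$, which is the reduced cohomology of a sphere. The Leray--Hirsch theorem completes the proof.
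\end{proof}

By \eqref{eq:split} and Lemma \ref{isol}(1), the Conley index over $b$ is the suspension by $V_b'$ of Manolescu's index for $\cV_b^{[-\Lambda,\Lambda]}$. So Subsection \ref{inv} describes $\iota$ on every fiber, with $\ell=\dim_\C(V_{b,\C}\cap\cV_b^{\le0})$. Combining \eqref{eq:delta}, \eqref{eq:abc} and \eqref{eq:rank}, we find that $d_*$ and $d_j$ do not depend on $b$, and that
\begin{equation}\label{eq:degrees}
\rk_\C W_{0,\C}-\rk_\C W_{1,\C}
=\Delta-\delta+d_*=\Delta-\mu_j+2d_j.
\end{equation}
Here $\Delta=\Delta(X,\fs)$, and the last expression applies in the spin case.

\begin{prop}\label{div}
Suppose that $\omega\in h^*(B)$ and $\iota\omega=P\tau$, where $P\in H^*(B)\otimes H^*(BG)$. Then $e_G(W_{0,\C})$ divides $e_G(H^+(E))\,e_G(W_{1,\C})\,P$.
\end{prop}

\begin{proof}
Multiply $\omega$ by the Thom class of $W_1$, pull back by \eqref{eq:BF}, and extend by zero from $\Omega$ to $W_0$. By the Thom isomorphism, the result is $\eta$ times the Thom class of $W_0$ for some $\eta\in H^*(B;\F_w)\otimes H^*(BG)$. Its restriction to $W_{0,\R}$ is $\eta\,e_G(W_{0,\C})$ times the Thom class of $W_{0,\R}$.

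We now compute this restriction in the other order. It equals $e_G(W_{1,\C})P$ times the pullback of the product of $\tau$ with the Thom class of $W_{1,\R}$. On $W_{0,\R}$ the map $f$ is linear. By (A) and the transversality of $W_1$, the map
\[
(f_1,p^{<0}f_2)\colon W_{0,\R}\to W_{1,\R}\oplus V_\R^{<0}
\]
is injective, with cokernel $H^+(E)$. By Lemma \ref{tau}, the pullback is therefore supported on the zero section. There it is the pullback of the Thom class of $W_{1,\R}\oplus V_\R^{<0}$ under this injection. So it equals $\pm e_G(H^+(E))$ times the Thom class of $W_{0,\R}$. Hence
\[
\eta\,e_G(W_{0,\C})=\pm e_G(H^+(E))\,e_G(W_{1,\C})\,P. \qedhere
\]
\end{proof}

For $G=S^1$, call a homogeneous class $\omega\in h^*(B^i)$ \emph{monic of degree $d$} if
\[
\iota\omega=(U^d+\text{terms of lower degree in }U)\,\tau.
\]

\begin{cor}\label{crit}
If $e(H^+(E))\neq0$ and $h^*(B)$ contains a monic class of degree $d$, then $\Delta\le\delta+d-d_*$.
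\end{cor}

\begin{proof}
The class $e_G(W_{i,\C})$ is a monic polynomial in $U$ of degree $\rk_\C W_{i,\C}$, and $e_G(H^+(E))=e(H^+(E))$. So the product in Proposition \ref{div} is a nonzero polynomial of degree $\rk_\C W_{1,\C}+d$. It is a multiple of a monic polynomial of degree $\rk_\C W_{0,\C}$. Hence $\rk_\C W_{0,\C}\le\rk_\C W_{1,\C}+d$, and we apply \eqref{eq:degrees}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $G=S^1$ and $m=\ord(Y,\ft)$.

\begin{lem}\label{start}
If $\partial E$ is trivial over $B^k$, then $h^*(B^k)$ contains a monic class of degree $d_*$.
\end{lem}

\begin{proof}
For $k=0$ this is the definition of $d_*$. Let $k\ge1$, so that $B^k$ is connected. The operator $l$ is constant over $B^k$, so there \eqref{eq:split} is a splitting into bundles. The flow is the product of a constant flow on $\cV^{[-\Lambda,\Lambda]}$ with an expanding flow on $V'$ and a contracting flow on $V''$.

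We may therefore compute $h^*(B^k)$ and $\iota$ with a product index pair. Take a non-torsion class of least degree for the constant flow, and multiply it by the Thom class of $V'$. Up to a nonzero scalar, its image under $\iota$ is
\[
U^{d_*-\rk_\C V'_\C}\,e_G(V'_\C)\,\tau. \qedhere
\]
\end{proof}

\begin{lem}\label{step}
Let $i\geq1$. If $h^*(B^{i-1})$ contains a monic class of degree $d$, then $h^*(B^i)$ contains one of degree $d+m$.
\end{lem}

\begin{proof}
Let $\omega$ be the given class, and put $a=\deg\omega+1-i$. By \eqref{eq:cells}, the obstruction to extending $\omega$ over $B^i$ is a cochain $\partial\omega\in C^i(B;\cH^a)$. We first arrange that $\iota\partial\omega=0$.

If $i=1$, then $\iota\omega=U^d\tau$ extends over $B^1$, so $\iota\partial\omega=\partial\iota\omega=0$. If $\iota\colon\cH^a\to\cH_0^a$ is zero, there is also nothing to do.

In the remaining case $i\ge2$ and $\iota\colon\cH^a\to\cH^a_0$ is onto, because $\cH_0^a$ has rank at most one. The component of $\iota\omega$ in $H^{i-1}(B^{i-1})\otimes\cH_0^a$ is represented by a cellular cochain. Lift this cochain to
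\[
C^{i-1}(B;\cH^a)=h^{\deg\omega}(B^{i-1}\setminus B^{i-2}),
\]
and subtract the image of the lift from $\omega$. The new class $\omega$ is still monic of degree $d$. All coefficients of $\iota\omega$ now lie in $H^{\le i-2}(B^{i-1})$, so they extend over $B^i$. Thus $\iota\partial\omega=0$.

It follows that $\partial\omega$ takes values in the kernel of $\iota$, whose stalks are copies of $T(Y,\ft)$. Hence $\partial(U^m\omega)=U^m\partial\omega=0$. So $U^m\omega$ extends over $B^i$. Any extension is monic of degree $d+m$, since monicity is detected on the vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Over a field, a nonzero cohomology class pairs nontrivially with some cellular cycle. So we may replace $B$ by a finite connected subcomplex of dimension $b^+$ on which $e(H^+(E))\ne0$. Start with the class from Lemma \ref{start}, and apply Lemma \ref{step} for $i=k+1,\dots,b^+$. This produces a monic class of degree $d_*+(b^+-k)m$ over $B$. Corollary \ref{crit} gives the inequality.
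\end{proof}

\subsection{Proof of Theorem \ref{tori}}

Let $G=S^1$ and $\F=\F_2$. Consider the projection $\pi\colon(Z\setminus Z_0)/S^1\to B$ and the complex of sheaves $\cQ=R\pi_!\F_2$. The class $U$ defines a morphism $\cQ\to\cQ[2]$ in the derived category. There is an exact sequence of $H^*(B)[U]$-modules
\begin{equation}\label{eq:Q}
h^*(B)\xrightarrow{\ \iota\ }h_0^*(B)\xrightarrow{\ \partial\ }H^{*+1}(B;\cQ).
\end{equation}
The cohomology sheaves of $\cQ$ are extensions of $\ker(\cH\to\cH_0)$ by a shift of $\operatorname{coker}(\cH\to\cH_0)$. So they are local systems, of total rank
\[
d=d_*+\rho(Y,\ft).
\]

\begin{proof}[Proof of Theorem \ref{tori}]
The monodromy group of these local systems is finite. Pull all the data back to the cover of $B$ corresponding to a Sylow 2-subgroup of it. This cover has odd degree, so $w_{b^+}$ stays nonzero. The cover is again a product of circles and real projective spaces. We may thus assume that the monodromy group is a 2-group. Each cohomology sheaf then has a filtration whose quotients are the constant sheaf $\F_2$. So $\cQ$ is an iterated cone of $d$ shifted copies of the constant sheaf.

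The differential graded algebra $C^*(B;\F_2)$ is quasi-isomorphic to $\mathsf H=H^*(B;\F_2)$ with zero differential. Indeed, $\RP^n$ is the $n$-skeleton of the nerve of $\Z/2$, and the normalized cochain algebra of that simplicial set is exactly $\F_2[x]/(x^{n+1})$. This includes the circle $\RP^1$. Products are handled by the Eilenberg--Zilber shuffle map, which is multiplicative.

The derived categories of dg modules over the two algebras are therefore equivalent. Under this equivalence, $R\Gamma(B;\cQ)$ corresponds to a dg $\mathsf H$-module $M$ obtained from $d$ shifted copies of $\mathsf H$ by taking cones. Such a module is semifree, and it is free of rank $d$ as a graded module. Hence $U$ is represented by an $\mathsf H$-linear chain map $u\colon M\to M$ of degree 2.

In characteristic 2 the ring $\mathsf H$ is commutative. So $P(t)=\det(t-u)\in\mathsf H[t]$ is defined. It is monic of degree $d$, and it is homogeneous when $\deg t=2$. By the Cayley--Hamilton theorem, $P(u)=0$. Thus $P(U)$ annihilates $H^*(B;\cQ)$, and in particular
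\[
\partial(P(U)\tau)=P(U)\,\partial\tau=0.
\]
By \eqref{eq:Q}, $P(U)\tau=\iota\omega$ for some $\omega$. This class is monic of degree $d_*+\rho(Y,\ft)$, and Corollary \ref{crit} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{spin}}

Let $G=\Pin(2)$. As before, we may assume that $B$ is a finite connected complex of dimension $b^+-j$. Call a homogeneous class $\omega\in h^*(B^i)$ \emph{$j$-monic of degree $d$} if
\[
\iota\omega=(q^{2-j}v^d+\text{terms of lower degree in }v)\,\tau .
\]

\begin{proof}[Proof of Theorem \ref{spin}]
The $G$-equivariant Euler class of a quaternionic bundle is a monic polynomial in $v$ over $H^*(B)$, of degree equal to the quaternionic rank. So the proof of Lemma \ref{start} gives a $j$-monic class of degree $d_j$ over $B^k$.

Let $\omega$ be $j$-monic of degree $d\ge d_j$ over $B^{i-1}$. Each $\cH_0^a$ again has rank at most one, so the proof of Lemma \ref{step} applies. After modifying $\omega$ by a cochain as in that proof, $v^\nu\omega$ extends to a class $\omega'$ over $B^i$.

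Restriction from $B^i$ to $B^{i-1}$ is injective on $H^{\le i-1}$. So $\omega'$ can fail to be $j$-monic only when $i\le 2-j$, and only through a term
\[
z\,q^{2-j-i}v^{d+\nu}\tau,\qquad z\in H^i(B^i),
\]
in $\iota\omega'$. Since $d+\nu\ge d_0+\nu\ge d_2$, the class $q^{2-j-i}v^{d+\nu}\tau$ lies in the image of $\iota$ on each fiber. We can therefore remove this term by subtracting an element of $h^*(B^i\setminus B^{i-1})$.

By induction there is a $j$-monic class over $B$ of degree $d=d_j+(b^+-j-k)\nu$. Writing $w_i=w_i(H^+(E))$, we have
\[
e_G(H^+(E))=w_{b^+}+w_{b^+-1}\,q+w_{b^+-2}\,q^2.
\]
The product in Proposition \ref{div} is a polynomial in $v$ with leading coefficient $q^{2-j}e_G(H^+(E))$. This coefficient contains the nonzero term $w_{b^+-j}\,q^2$. Comparing degrees in $v$ gives
\[
\rk_\C W_{0,\C}\le\rk_\C W_{1,\C}+2d.
\]
By \eqref{eq:degrees}, $-\sigma(X)/8\le\mu_j+2(d-d_j)$, as required.
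\end{proof}

\section{Applications}\label{appl}

In this section $\F=\F_2$.

\subsection{Commuting diffeomorphisms}

\begin{proof}[Proof of Corollary \ref{app}]
Suppose that $E\to B=T^{b^+}$ is such a bundle. Then $H^+(E)$ is the sum of the pullbacks of the M\"obius bundle from the circle factors. So $w_{b^+}(H^+(E))\ne0$. Let $c$ be the sum of generators of the summands $\langle-1\rangle$. It is characteristic and invariant under the monodromy, and $c^2-\sigma(X)=8m$.

We claim that $c$ extends to an integral lift of $w_2$ of the vertical tangent bundle. We have $H^i(X,Y;\mathbb Q)=0$ for $i<2$. So the Serre spectral sequence of $(E,\partial E)$ extends $c\in H^2(X,Y;\mathbb Q)\cong H^2(X;\mathbb Q)$ to a rational class on $E$. In the integral spectral sequence of $E$, the only obstruction to extending $c$ is $d_3c\in H^3(B;\Z)$. It is therefore torsion, and so it vanishes. Let $\tilde c\in H^2(E;\Z)$ be an extension.

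The mod 2 class $\tilde c-w_2$ vanishes on the fiber. Since $H^1(X;\F_2)=0$, it is pulled back from the torus, where it has an integral lift. Correcting $\tilde c$ by this lift proves the claim.

Thus $E$ is a spin$^c$ family with $\Delta(X,\fs)=m$. This contradicts Theorem \ref{main} or Theorem \ref{tori}. Finally, commuting diffeomorphisms inducing the $\varphi_i$ would give such a bundle as their multiple mapping torus.
\end{proof}

\subsection{Examples}

We compute with Heegaard Floer homology. The module $T(Y,\ft)$ is isomorphic to $HF_{\rm red}(Y,\ft)$ up to grading, and $\delta=d/2$, where $d$ is the correction term. This follows from \cite{LM} and the equivalence of monopole and Heegaard Floer homology; see \cite[\S4.4]{KT} for references.

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Let $K$ be the positive torus knot $T(2,6m+1)$, which has genus $3m$. Let $X_1$ be the trace of $2m$-surgery on $K$. It is spin, with $b^+=\sigma=1$, so $\Delta=-1/8$. The spin structure restricts on $Y_1=S^3_{2m}(K)$ to the spin$^c$ structure $\ft$ labeled by $m\in\Z/2m$.

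The knot $K$ is an $L$-space knot, with $V_s(K)=\lceil(3m-s)/2\rceil$ for $0\le s\le3m$. In particular $V_m(K)=m$. The surgery formula \cite[Proposition 1.6]{NW} gives
\[
d(Y_1,\ft)=-\tfrac14-2m,\qquad\text{so}\qquad\delta(Y_1,\ft)=-\tfrac18-m.
\]
The mapping cone of \cite{OS2} for $\ft$ involves the $A_s^+$ with $s\equiv m \bmod 2m$, and it truncates to those with $|s|<3m$. What remains is $A^+_{-m}\oplus A^+_m\to B^+_m$. On homology this is the map
\[
(U^m,U^m)\colon\mathcal T^+\oplus\mathcal T^+\to\mathcal T^+,
\]
where $\mathcal T^+$ denotes a tower. Hence $HF_{\rm red}(Y_1,\ft)\cong\F_2[U]/U^m$, and $\ord=\rho=m$.

The strong inversion of $K$ extends over the 4-ball and the 2-handle. This gives an orientation-preserving diffeomorphism $\phi$ of $X_1$ acting as $-1$ on $H^2$. Isotope $\phi$ so that it is the identity on a half-ball at the boundary. It preserves the unique spin structure, and we choose the lift that is the identity over the half-ball.

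Let $X$ be the boundary connected sum of a 4-ball with $n$ copies of $X_1$, formed along these half-balls. The $n$ copies of $\phi$ and their lifts have disjoint supports, so they commute. Their multiple mapping torus is a spin family over $T^n$. Its bundle $H^+$ is the sum of the $n$ M\"obius bundles, so $w_n(H^+)\neq0$.

For $Y=\#^nY_1$, additivity gives $\delta=-n/8-nm$. By the K\"unneth formula \cite{OS1}, the reduced Floer homology is a nonzero sum of copies of $\F_2[U]/U^m$, so $\ord=m$. Therefore
\[
\Delta=-n/8=\delta+b^+\cdot\ord .
\]
For $n=1$ this also equals $\delta+\rho$.

(2) Let $X$ be the Milnor fiber of $x^2+y^p+z^q$, with its canonical spin$^c$ structure, for which $c_1=0$. The holomorphic involution $x\mapsto-x$ lifts canonically to an involution of this structure. Its quotient is a 4-ball, so it acts as $-1$ on $H^2(X;\R)$. For the family
\[
E=S^{b^+}\times_{\Z/2}X\to\RP^{b^+},
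\]
the bundle $H^+(E)$ is therefore a sum of $b^+$ tautological line bundles. Hence $w_{b^+}(H^+(E))\ne0$.

The Casson invariant of $Y=\Sigma(2,p,q)$ is $\lambda(Y)=\sigma(X)/8$ \cite{FS}. Moreover $\rho(Y)=-\lambda(Y)-\delta(Y)$; see the treatment of Brieskorn spheres in \cite{BH}, where this involution is also studied. Thus $\Delta=-\sigma(X)/8=\delta(Y)+\rho(Y)$.
\end{proof}

\end{document}
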